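\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Spaces $L_{m+1,2}$ of logarithmic differential forms exist in
characteristic $3$ whenever $6$ divides $m+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space $L_{m+1,2}$ is a two-dimensional $\F_p$-vector space of logarithmic
differential forms on the projective line whose non-zero elements vanish only
at $\infty$, to order $m-1$. For $p=3$ and every multiple $m+1$ of $6$, we
construct infinitely many such spaces, none of them an \'etale pullback. For
every odd $p$ we show that, apart from the standard spaces, there are up to
equivalence only finitely many with $m+1\le p(p-1)$. We deduce equidistant
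liftings of $(\Z/3\Z)^2$-extensions to characteristic $0$.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge3$. Following
Pagot \cite{P}, a \emph{space $L_{m+1,2}$} is a two-dimensional $\F_p$-vector
space of forms $\dd f/f$ on $\mathbb P^1_k$ in which each non-zero form has a
single zero, at $\infty$ and of order $m-1$. These spaces govern the liftings
of $(\Z/p\Z)^2$-actions with equidistant branch locus. One always has
$m+1=\lambda p$ for an integer $\lambda$ \cite[Lemme 5]{P}, and the problem is
to find which $\lambda$ occur (cf.\ \cite[Question 7.5]{W}).

The main theorem of \cite{P} (Th\'eor\`eme 9) says that $\lambda=1$ and
$\lambda=3$ never occur, and that $\lambda=2$ occurs exactly for $p=3$.
Matignon, Pagot and Turchetti \cite{MPT} have since excluded $p>3\lambda$.
With the help of computer algebra they have also classified the spaces with
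$\lambda=4$, and those with $p=3$ and $\lambda=5$.

There are two general constructions. The \emph{standard} spaces, which go back
to Matignon \cite{Ma}, have $\lambda=p-1$; up to translation, their poles are
the non-zero elements of an $\F_p$-plane in $k$. The \emph{\'etale pullback} by
a polynomial $\alpha z+F(z^p)$, with $\alpha\neq0$ and $F$ non-constant,
multiplies $\lambda$ by a multiple of $p$. So the only values of $\lambda$ prime
to $p$ known to occur were $p-1$ and, for $p=3$, the values $4$ and $5$.

We call two spaces \emph{equivalent} if they differ by an affine change of the
coordinate $z$. The \emph{slope} of a basis $(\omega_1,\omega_2)$ is
$(\omega_2/\omega_1)(\infty)\in k-\F_p$. Our main result says that, in
characteristic $3$, the condition $p(p-1)\mid m+1$ considered in \cite{P} is
sufficient.

\begin{theo}\label{A}
Suppose $p=3$, and let $\lambda\ge2$ be even. There is a finite set
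$E_\lambda\subset\overline{\F}_3$ such that every $c\in k-E_\lambda$ is the
slope of a basis of a space $L_{3\lambda,2}$ which is not an \'etale pullback.

In particular, whenever $6\mid m+1$ there are infinitely many inequivalent
spaces $L_{m+1,2}$.
\end{theo}

We first solve a system of power sum equations in $\lambda/2$ unknowns. This
system has many degenerate solutions at infinity, which we control by a
descent along the Frobenius map (Lemma \ref{descent}). We then place two small
copies of a solution near $z=1$ and $z=-1$ and deform them into a space
$L_{3\lambda,2}$. The symmetry $z\mapsto-z$ leaves one free parameter, which is
the slope.

For arbitrary $p$ we determine the smallest possible $\lambda$ for all but
finitely many slopes.

\begin{theo}\label{B}
Suppose $p\ge3$. Up to equivalence, there are only finitely many non-standard
spaces $L_{\lambda p,2}$ with $\lambda\le p-1$, and they are defined over
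$\overline{\F}_p$. Hence, for all $c\in k$ outside a finite subset of
$\overline{\F}_p$, the least $m+1$ for which some $L_{m+1,2}$ has a basis of
slope $c$ is $p(p-1)$.
\end{theo}

Together with Pagot's lifting theorem, Theorem \ref{A} has the following
consequence.

\begin{theo}\label{C}
Suppose $p=3$ and $6\mid m+1$. For all but finitely many $c\in k$, the
$(\Z/3\Z)^2$-extension of $k[[s]]$ defined by
$$y_1^3-y_1=s^{-m},\qquad y_2^3-y_2=c\,s^{-m}$$
lifts to characteristic $0$ with equidistant branch locus.
\end{theo}

These results do not settle the whole existence problem. For $p=3$, the values
left open are the odd $\lambda\ge7$ not divisible by $15$. For $p\ge5$, we do
not prove that the finite set of spaces in Theorem \ref{B} is empty.

\section{Setting up the problem}

Until the end of paragraph 2.3 we assume $p=3$. Recall that a form on
$\mathbb P^1_k$ is logarithmic if and only if its poles are simple and its
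residues lie in $\F_p$.

\subsection{Algebraic conditions in characteristic $3$}

For polynomials $A,B$ in $z$ over a commutative $\F_3$-algebra, put
$$M=A^3B-AB^3,\qquad W=A'B-AB',\qquad \Psi(A,B)=(MW)'.$$
We have $M'=A^3B'-A'B^3$ and, for any derivation $\partial$,
\begin{equation}\label{der}
\partial(A^4B^2+A^2B^4)=M\,(B\,\partial A-A\,\partial B).
\end{equation}
Thus $\Psi(A,B)=(A^4B^2+A^2B^4)''$. Like every second derivative in
characteristic $3$, this is a polynomial in $z^3$. The next statement is
contained in \cite[Proposition 7]{P}; we include its short proof.

\begin{prop}\label{crit}
Let $A,B\in k[z]$ have degree $\lambda$, with $c:=(B/A)(\infty)\notin\F_3$ and
$\Psi(A,B)=-1$. Then $\omega_1=A\,\dd z/M$ and $\omega_2=B\,\dd z/M$ form a
basis, of slope $c$, of a space $L_{3\lambda,2}$.
\end{prop}

\begin{proof}
Since $(MW)'=-1$, the polynomial $M=AB(A-B)(A+B)$ is squarefree. Its four
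factors have degree $\lambda$. So each non-trivial $\F_3$-combination of
$\omega_1,\omega_2$ is $\dd z/F$ with $F$ squarefree of degree $3\lambda$.

At a root of $M$ where $B\ne0$ we have $A=jB$ with $j\in\F_3$. There
$M'=-B^2W$, so $-1=M'W=-(BW)^2$. The residue of $\omega_2$ is
$-1/(BW)=\pm1$, and that of $\omega_1$ is $\pm j$. The roots of $B$ are
treated by exchanging $A$ and $B$.
\end{proof}

It is enough to test $\Psi$ at the roots of $AB$.

\begin{lemma}\label{test}
Let $\Lambda$ be a commutative $\F_3$-algebra and $g\in\Lambda$. Let
$A=a\prod_i(z-\alpha_i)$ and $B=b\prod_j(z-\beta_j)$, with $a,b\in\Lambda^*$
and $\deg A-\deg B\in\{0,1\}$. Assume that the pairwise differences of all the
$\alpha_i,\beta_j$ are invertible, and that
$$A'(\alpha_i)^2B(\alpha_i)^4=g,\qquad A(\beta_j)^4B'(\beta_j)^2=g$$
for all $i,j$. Then $\Psi(A,B)=-g$.
\end{lemma}

\begin{proof}
At each $\alpha_i$ and $\beta_j$ we have $\Psi=M'W=-g$. Let $d=\deg A$. As a
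polynomial in $z^3$, $\Psi$ has degree at most $2d-1$ if $\deg B=d$, and at
most $2d-2$ if $\deg B=d-1$. In both cases this is less than the number of
elements $\alpha_i^3,\beta_j^3$, whose differences are invertible.
\end{proof}

\subsection{A system of power sums}

To an $n$-tuple $x=(x_1,\dots,x_n)$ in a field of characteristic $3$ we attach
$$S_j(x)=\sum_i x_i^{3j+2},\qquad P=\prod_i(z-x_i),$$
$$t=\sum_i\frac{x_i}{z-x_i},\qquad
T=\sum_i\frac{x_i^2}{(z-x_i)^3}=\sum_{j\ge0}S_j(x)\,z^{-3j-3}.$$
Then $H:=P^3T$ is a polynomial in $z^3$, and
\begin{equation}\label{val}
H(x_i)=x_i^2P'(x_i)^3\qquad(1\le i\le n).
\end{equation}
If $H=0$, each non-zero value occurs among the $x_i$ a number of times
divisible by $3$. In particular, $\sum x_i\ne0$ implies $H\neq0$.

Put $V=\sum x_i/(z-x_i)^3$. From $(z-x_i)^2=z^2+x_iz+x_i^2$ we get the first
of the identities
\begin{equation}\label{ode}
t=t^3+zT+z^2V,\qquad zT=t^3-t-zt'.
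\end{equation}
The second follows from it, because $t'=T+2zV$.

\medskip\noindent\underline{Definition}: The tuple $x\in k^n$ is
\emph{admissible} if
$$x_1+\dots+x_n=1\quad\text{and}\quad S_j(x)=0\ \text{ for }0\le j\le n-2.$$

Let $x$ be admissible and put $R=tP$. This polynomial is monic of degree
$n-1$, since $\sum x_i=1$.

\begin{lemma}\label{pair}
There is $\gamma\in k^*$ such that $P'^2R^4=\gamma^2$ at the roots of $P$ and
$P^4R'^2=\gamma^2$ at the roots of $R$. In particular $PR$ is squarefree and
$\Psi(P,R)=-\gamma^2$.
\end{lemma}

\begin{proof}
The expansion of $T$ at infinity shows that $H$ is a constant $\gamma$, and
$\gamma\neq0$ as noted above. Since $R(x_i)=x_iP'(x_i)$, equation \eqref{val}
gives $P'R^2=\gamma$ at $x_i$.

By \eqref{ode} we have $RP^2-R^3=\gamma z+z^2U$, where $U=P^3V\in k[z^3]$. Let
$y$ be a root of $R$. Differentiating gives $P(y)^2R'(y)=\gamma+2yU(y)$. This
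equals $\gamma$ if $y=0$. Otherwise $yU(y)=-\gamma$, and it equals $-\gamma$.
So $PR$ is squarefree, and Lemma \ref{test} gives the value of $\Psi$.
\end{proof}

\subsection{First-order deformations}

Consider the unknowns $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_{n-1},b,g$.
Write $P_\alpha=\prod_i(z-\alpha_i)$ and
$R_\beta=\prod_{j=1}^{n-1}(z-\beta_j)$. By Lemma \ref{pair}, an admissible
tuple gives a solution of the $2n-1$ equations
\begin{equation}\label{sys0}
b^4P_\alpha'(\alpha_i)^2R_\beta(\alpha_i)^4=g,\qquad
b^2P_\alpha(\beta_j)^4R_\beta'(\beta_j)^2=g,
\end{equation}
with $P_\alpha=P$, $R_\beta=R$, $b=1$ and $g=\gamma^2$.

\begin{lemma}\label{rank}
At this solution the Jacobian matrix of \eqref{sys0} has rank $2n-1$.
\end{lemma}

\begin{proof}
There are $2n+1$ unknowns. So it suffices to show that the vectors of the
kernel with zero $g$-component form a space of dimension at most $1$.

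Such a vector is a solution over $k[\iota]/(\iota^2)$ with $g=\gamma^2$. Write
$P_\alpha=P+\iota P_1$ and $bR_\beta=R+\iota R_1$, where $P_1$ and $R_1$ have
degree at most $n-1$. Put $q=RP_1-PR_1$, of degree at most $2n-1$. As $P$ and
$R$ are coprime, $q$ determines $(P_1,R_1)$. As their roots are simple,
$(P_1,R_1)$ determines the vector.

Let $M,W$ be attached to $(P,R)$. They have degrees $4n-1$ and $2n-2$, and they
are squarefree because $(MW)'=-\gamma^2$. Lemma \ref{test} gives
$\Psi(P_\alpha,bR_\beta)=-\gamma^2$, so $(Mq)''=0$ by \eqref{der}. Also
$(MW)''=0$. Hence
$$(Mq)'(MW)-(Mq)(MW)'=M^2(q'W-qW')$$
has zero derivative, and is a cube. Therefore $M$ divides $q'W-qW'$, which has
degree at most $4n-4$ and so vanishes. Thus $q/W\in k(z^3)$. Since $W$ is
squarefree, $q/W$ is a polynomial in $z^3$. Its degree in $z$ is at most $1$,
so $q\in kW$.
\end{proof}

\section{Proofs of the results and application}

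In the next two paragraphs $O=k[[\tau]]$ and $K=k((\tau))$. We fix a
$\tau$-adic absolute value on an algebraic closure of $K$.

\subsection{A descent lemma}

\begin{lemma}\label{descent}
Let $r\ge2$. There are no distinct $x_1,\dots,x_r\in1+\tau O$, constant
$\gamma\in K^*$ and unit $u\in O[[Z]]^*$ such that
\begin{equation}\label{loc}
x_i^2\prod_{l\ne i}(x_i-x_l)^3=\gamma\,u\big((x_i-1)^3\big)\qquad(1\le i\le r).
\end{equation}
\end{lemma}

\begin{proof}
Suppose there are, and choose them so that the positive integer
$\mathrm{ord}_\tau(x_1-x_2)$ is minimal. Put $w_i=x_i-1$,
$D_i=\prod_{l\ne i}(x_i-x_l)$, $\kappa=x_1u(w_1^3)\in O^*$, and
$$\varphi(w)=\kappa^{-1}(1+w)\,u(w^3)\in O[[w]],\qquad y_i=\varphi(w_i).$$
We have $\varphi(0)\in1+\tau O$, and $\varphi'=\kappa^{-1}u(w^3)$ is a unit.
By \eqref{loc},
$$y_i=\Big(\frac{x_iD_i}{x_1D_1}\Big)^3,$$
so $y_i\in1+\tau^3k[[\tau^3]]$.

Write $\varphi(w)-y_l=(w-w_l)e_l(w)$. Then $e_l(w_l)=\varphi'(w_l)$, so $e_l$
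is a unit of $O[[w]]$. It follows that $|y_i-y_l|=|x_i-x_l|$, and that
$\prod_{l\neq i}(y_i-y_l)=D_iE(w_i)$ with $E=e_1\cdots e_r/\varphi'$. Using
\eqref{loc} again,
$$y_i^2\prod_{l\ne i}(y_i-y_l)^3=\kappa^{-2}\gamma\,\big(u(w_i^3)E(w_i)\big)^3.$$
The substitution $w\mapsto\varphi(w)-1$ is an automorphism of $O[[w]]$. Hence
$u(w^3)E(w)=f(\varphi(w)-1)$ for a unit $f$. We have $f(Y)^3=\tilde u(Y^3)$,
where $\tilde u$ is a unit of $k[[\tau^3]][[Z]]$. Thus
$$y_i^2\prod_{l\ne i}(y_i-y_l)^3=\kappa^{-2}\gamma\;\tilde u\big((y_i-1)^3\big),$$
and this equation shows that $\kappa^{-2}\gamma\in k((\tau^3))$.

Renaming $\tau^3$ as $\tau$, we obtain a solution of \eqref{loc} in which
$\mathrm{ord}_\tau(x_1-x_2)$ has been divided by $3$. This contradicts
minimality.
\end{proof}

Let $x\in K^n$ and $x_i\neq0$. The \emph{cluster} of $x_i$ is the set of
indices $l$ with $|x_l-x_i|<|x_i|$.

\begin{lemma}\label{cluster}
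If $H\ne0$ and the cluster of $x_i$ has at least two elements, then $H$ has a
root $\xi$ with $|\xi-x_i|<|x_i|$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $x_i=1$. Let $I$ be the cluster, and suppose that
$H$ has no such root. By \eqref{val}, the $x_l$ with $l\in I$ are distinct.
When $|a-1|\ge1$, the polynomial $(z-a)^3$ equals
$(1-a)^3\big(1+(z-1)^3/(1-a)^3\big)$, and the coefficient $(1-a)^{-3}$ is
integral. Apply this to the roots of $H$ and to the $x_l$ with $l\notin I$. We
obtain
$$H(z)\prod_{l\notin I}(z-x_l)^{-3}=\gamma\,u\big((z-1)^3\big)$$
with $\gamma\in K^*$ and $u\in O[[Z]]^*$. Now \eqref{val} says that
$(x_l)_{l\in I}$ satisfies \eqref{loc}, which is impossible.
\end{proof}

\subsection{Existence of admissible tuples}

\begin{prop}\label{est}
Let $n\ge4$ and $x\in O^n$, with $\max|x_i|=1$ and
$S_0(x)=\dots=S_{n-3}(x)=0$. Suppose that $s=\sum x_i$ satisfies $0<|s|<1$.
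Then
$$|S_{n-2}(x)|>|s|^{3n-4}.$$
\end{prop}

\begin{proof}
We have $H=\gamma_1z^3+\gamma_0\in O[z]$ with $\gamma_1=S_{n-2}(x)$, and
$H\ne0$ because $s\ne0$. We may assume $|\gamma_1|<1$. A bar denotes reduction
modulo $\tau$, and we view $k$ inside $O$.

\medskip\noindent\underline{First case: $|\gamma_0|=1$.}
By \eqref{val}, the $\bar x_i$ are distinct and non-zero. So the Jacobian
matrix $(2\bar x_i^{3j+1})$ of $(S_0,\dots,S_{n-1})$ at $\bar x$ is invertible,
and this map is an isometry on $\bar x+(\tau O)^n$ for the maximum norm.

We have $S_j(\bar x)=0$ for $j\le n-2$, and $S_{n-1}(\bar x)=\bar\gamma_0\ne0$.
The degree $3n-1$ of $S_{n-1}$ is prime to $3$. After multiplying $x$ by an
element of $1+\tau O$, we may therefore assume $S_{n-1}(x)=S_{n-1}(\bar x)$.
Then $\max|x_i-\bar x_i|=|\gamma_1|$. Since $\sum\bar x_i=0$, we get
$|\gamma_1|\ge|s|>|s|^{3n-4}$.

\medskip\noindent\underline{Second case: $|\gamma_0|<1$.}
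Now $\bar H=0$, so the cluster of any $x_i$ with $|x_i|=1$ has cardinality
divisible by $3$. Since $H$ has at most one root, Lemma \ref{cluster} shows
that there is exactly one such cluster $I$, and that
$$H=\gamma_1(z-\xi)^3\quad\text{with }|\xi|=1.$$
Let $r\ge3$ be the cardinality of $I$. Write $s=s_0+s_1$, where
$s_1=\sum_{i\in I}x_i$. Both $|s_0|$ and $|s_1|$ are less than $1$.

\medskip\noindent\underline{\emph{Step 1}}: $|\gamma_1|\ge|s_0|^{3n-10}$.

Assume $s_0\neq0$, and choose $i\notin I$ with $\rho=|x_i|$ maximal. Then
$|s_0|\le\rho<1$. By Lemma \ref{cluster}, the cluster of $x_i$ has one element.
So $|x_i-x_l|=\rho$ for the other $l\notin I$, while $|x_i-x_l|=1$ for
$l\in I$. By \eqref{val},
$$|\gamma_1|=|H(x_i)|=\rho^{3(n-r)-1}\ge|s_0|^{3n-10}.$$

\noindent\underline{\emph{Step 2}}: $|\gamma_1|\ge|s_1|^{2n-1}$.

Assume $s_1\ne0$, and take a real number $\rho\notin|K^*|$ with
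$0<\rho<|s_1|^{2/3}$. The relation $|x_i-x_l|<\rho$ partitions $I$, and one
class $J$ satisfies $|\sum_{l\in J}x_l|\ge|s_1|$. Fix $a=x_i$ with $i\in J$.
Let $\|\cdot\|$ be the multiplicative Gauss norm of $K(z)$ with centre $a$ and
radius $\rho$. It is given on Laurent expansions at this radius by
$\|\sum f_j(z-a)^j\|=\max|f_j|\rho^j$.

In the expansion of $P'/P=\sum_l1/(z-x_l)$, the negative powers come from the
indices in $J$. They begin with
$$\frac{\#J}{z-a}+\frac{\sum_{l\in J}(x_l-a)}{(z-a)^2}.$$
So $\|P'/P\|\ge\rho^{-1}$ if $3\nmid\#J$, and $\|P'/P\|\ge|s_1|\rho^{-2}$
otherwise. In both cases $\|P'/P\|>\rho^{-1/2}>1$. Since $t=zP'/P-n$ and
$\|z\|=1$, we get $\|t\|>\rho^{-1/2}$. Therefore
$$\|t+zt'\|\le\rho^{-1}\|t\|<\|t\|^3,$$
and \eqref{ode} gives $\|T\|=\|t\|^3>\rho^{-3/2}$. As $\|P\|\ge\rho^n$, we
obtain
$$|\gamma_1|\ge\|H\|=\|P\|^3\|T\|>\rho^{3n-3/2}.$$
Letting $\rho$ tend to $|s_1|^{2/3}$ proves Step 2.

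\medskip
Finally $|s|\le\max(|s_0|,|s_1|)$, and for $n\ge4$ both $3n-10$ and $2n-1$ are
less than $3n-4$.
\end{proof}

\begin{prop}\label{exist}
For every $n\ge1$ there is an admissible $n$-tuple.
\end{prop}

\begin{proof}
For $n=1,2,3$, take the roots of $z-1$, $z^2-z-1$ and $z^3-z^2-z-1$. The power
sums of exponents $1,2$ of the roots of the second polynomial are $1,0$. Those
of exponents $1,\dots,5$ for the third are $1,0,1,2,0$.

Let $n\ge4$, and argue by induction. Consider $X\subset\mathbb A^n_k$ defined
by the $n-1$ equations
$$x_1+\dots+x_n=1,\qquad S_0=\dots=S_{n-3}=0.$$
Appending $0$ to an admissible $(n-1)$-tuple gives a point of $X$. So $X$
contains a closed irreducible curve. Let $\mathcal C$ be its smooth projective
model.

There are points of $\mathcal C$ where some coordinate has a pole. At such a
point, identify the completed function field with $K$, choose a coordinate
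$x_i$ of largest absolute value, and put $s=1/x_i$. The tuple $sx$ has sum $s$
and satisfies the hypotheses of Proposition \ref{est}. Since $S_{n-2}$ is
homogeneous of degree $3n-4$, we get $|S_{n-2}(x)|>1$.

Thus the function $S_{n-2}$ has a pole at every such point. It is therefore
non-constant, and it has a zero at a point of $\mathcal C$ where all the
coordinates are regular. Their values there form an admissible tuple.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{A}]
Write $\lambda=2n$ and fix an admissible $n$-tuple.

\medskip\noindent\underline{\emph{Step 1}}: We deform the system \eqref{sys0}.

Add an unknown $\beta_0$, and consider over $k[[\varepsilon]]$ the $2n$
equations
\begin{align*}
(1+\varepsilon\alpha_i)(1+\varepsilon\alpha_i-\beta_0)^4\;
 b^4P_\alpha'(\alpha_i)^2R_\beta(\alpha_i)^4&=g &&(1\le i\le n),\\
(1+\varepsilon\beta_j)(1+\varepsilon\beta_j-\beta_0)^2\;
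 b^2P_\alpha(\beta_j)^4R_\beta'(\beta_j)^2&=g &&(1\le j\le n-1),\\
\beta_0\,b^2\prod_{i=1}^n(1+\varepsilon\alpha_i-\beta_0)^4
 \prod_{j=1}^{n-1}(1+\varepsilon\beta_j-\beta_0)^2&=\varepsilon^{6n-4}g.
\end{align*}
Modulo $\varepsilon$, they are satisfied by $\beta_0=0$ together with our
solution of \eqref{sys0}. At this point the last equation has differential
$\dd\beta_0$. By Lemma \ref{rank}, the Jacobian matrix has rank $2n$.

Hensel's lemma gives a solution in $k[[\varepsilon]]$ lifting this point. For
this solution $b$ and $g$ are units, and the last equation shows that
$\beta_0\ne0$.

\medskip\noindent\underline{\emph{Step 2}}: We construct a space with
transcendental slope.

Over an algebraic closure $L$ of $k((\varepsilon))$, put
$$A=\prod_{i=1}^n(z^2-1-\varepsilon\alpha_i),\qquad
B=\varepsilon b\,(z^2-\beta_0)\prod_{j=1}^{n-1}(z^2-1-\varepsilon\beta_j).$$
The $2n$ elements $1+\varepsilon\alpha_i$, $1+\varepsilon\beta_j$, $\beta_0$
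are distinct and non-zero, so $AB$ is squarefree. If
$z^2=1+\varepsilon\alpha_i$, then
$$A'=2z\,\varepsilon^{n-1}P_\alpha'(\alpha_i),\qquad
B=\varepsilon^nb\,(z^2-\beta_0)R_\beta(\alpha_i).$$
If $z^2=1+\varepsilon\beta_j$ with $j\geq1$, then
$$A=\varepsilon^nP_\alpha(\beta_j),\qquad
B'=2z\,\varepsilon^{n-1}b\,(z^2-\beta_0)R_\beta'(\beta_j).$$
The equations of Step 1 therefore say that $A'^2B^4=\varepsilon^{6n-2}g$ at the
roots of $A$, and that $A^4B'^2=\varepsilon^{6n-2}g$ at the roots of $B$. The
last equation is the one for $z^2=\beta_0$.

By Lemma \ref{test}, $\Psi(A,B)=-\varepsilon^{6n-2}g$. Since $\Psi$ is
homogeneous of degree $6$, we can multiply $A$ and $B$ by a common constant of
$L$ to get $\Psi(A,B)=-1$. The slope $c=\varepsilon b$ is transcendental over
$k$. Moreover
$$B/A=c\,(1+\sigma z^{-2}+\cdots)\quad\text{with }\sigma\equiv1\bmod\varepsilon,$$
so $B/A$ has ramification index $2$ at $\infty$.

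\medskip\noindent\underline{\emph{Step 3}}: We specialize.

Consider the pairs $(A,B)$ of even polynomials of degree $\lambda$ such that
$\Psi(A,B)=-1$, $c=(B/A)(\infty)\notin\F_3$, and $\deg(B-cA)=\lambda-2$. They
form a scheme of finite type over $\F_3$. By Step 2, the morphism $c$ from this
scheme to $\mathbb A^1$ is dominant. By Chevalley's theorem, it takes on
$k$-points every value outside a finite set
$E_\lambda\subset\overline{\F}_3$. Proposition \ref{crit} then gives a space
$L_{3\lambda,2}$ with a basis of any prescribed slope $c\notin E_\lambda$.

For an \'etale pullback, $\omega_2/\omega_1$ factors through a polynomial of
degree at least $3$, so its ramification index at $\infty$ is at least $3$. For
our spaces this index is $2$. Finally, an equivalence class of spaces has only
finitely many slopes, which gives the last assertion.
\end{proof}

\noindent\underline{\emph{Remark}}: It is observed in \cite{MPT} that for $p=3$
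there are infinitely many classes of spaces $L_{12,2}$, but only finitely many
of spaces $L_{15,2}$. The proof above accounts for the first of these facts. It
does not apply to odd $\lambda$, since it requires $A$ and $B$ to be even.

\subsection{The range $\lambda\le p-1$}

\begin{proof}[Proof of Theorem \ref{B}]
Let $p\ge3$, and let $(\omega_1,\omega_2)$ be a basis of a space
$L_{\lambda p,2}$ with $\lambda\le p-1$. Normalize $z$ so that $0$ and $1$ are
among the poles. We show that if some pole is transcendental over $\F_p$, then
the space is standard.

The field $F$ generated over $\overline{\F}_p$ by the poles is then imperfect.
So it has a derivation $\delta$ which is non-zero on some pole. The forms
$\omega_i$ are defined over $F$. By \cite[Proposition 7]{P} we can write
$$\omega_1=\frac{uA\,\dd z}{M},\qquad\omega_2=\frac{uB\,\dd z}{M},\qquad
M=A^pB-AB^p.$$
Here every non-trivial $\F_p$-combination of $A$ and $B$ has degree $\lambda$,
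and the roots of $M$ are the $\lambda(p+1)$ distinct poles. After rescaling
$(A,B)$ we may take $A,B\in F[z]$ and $u\in F^*$. Put $f=A/B$ and
$W=A'B-AB'$. Let $q=A^\delta B-AB^\delta$, where the exponent means that
$\delta$ is applied to the coefficients. Finally put $h=f^\delta/f'=q/W$ and
$\mu=\delta u/u$.

\medskip\noindent\underline{\emph{Step 1}}: $h'=\mu$.

Let $x$ be a pole with $B(x)\neq0$. Since $f(x)\in\F_p$, we have
$\delta x=-h(x)$. Hence
$$\delta\big(f'(x)\big)=(hf')'(x)-h(x)f''(x)=h'(x)f'(x).$$
The residue of $\omega_2$ at $x$ is $-u/(B(x)^pf'(x))$. It lies in $\F_p^*$, so
$\delta$ kills it, and therefore $h'(x)=\mu$. Exchanging $A$ and $B$ does not
change $h$, so both conclusions also hold at the roots of $B$.

Thus $q'W-qW'-\mu W^2$ has $\lambda(p+1)\ge4\lambda$ roots. Its degree is at
most $4\lambda-3$, so it is zero.

\medskip\noindent\underline{\emph{Step 2}}: $\lambda=p-1$, and $f$ is totally
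ramified at $\infty$.

By Step 1, $h-\mu z\in F(z^p)$. The map $f$ has degree $\lambda<p$, so it is
tame. Hence the roots of $W$ have multiplicity less than $p$, and $h-\mu z$ is
a polynomial in $z^p$.

Let $e\le\lambda$ be the ramification index of $f$ at $\infty$. Then
$\deg W=2\lambda-1-e$, so $\deg h\le e+1$. If $e<p-1$, it follows that
$\deg h\le1$. But $h$ vanishes at the poles $0$ and $1$. So $h=0$ and $\delta$
kills all the poles, a contradiction. Therefore $e=\lambda=p-1$.

\medskip\noindent\underline{\emph{Step 3}}: The space is standard.

Put $a=f(\infty)\notin\F_p$, $N=A-aB$ and $G=A-a^pB$. By Step 2, $N$ is a
non-zero constant. The polynomial $G=N+(a-a^p)B$ has degree $p-1$, and
$$W=-NB',\qquad M=N^pB-GB^p.$$
At the $p(p-1)$ poles where $B\neq0$, we have $B^{p-1}=N^p/G$, and the residue
$u/(NB^{p-2}B')$ of $\omega_2$ lies in $\F_p^*$. Raising it to the power $p-1$
gives $G'^{\,p-1}=\nu\,G^{p-2}$ at these points, for a constant $\nu\ne0$. Both
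sides have degree $(p-1)(p-2)$, so they are equal as polynomials.

Each root of $G$ thus has multiplicity divisible by $p-1$. After a translation,
$G$ is a constant times $z^{p-1}$. Since $B=(G-N)/(a-a^p)$, the polynomial $M$
is a linear combination of $G^{p+1}$, $G$ and $1$. So $zM$ is additive of
degree $p^2$, and the space is standard.

\medskip
For each of the finitely many choices of $\lambda$ and of the residues, the
tuples of poles of normalized non-standard spaces form a constructible set
defined over $\F_p$. The argument above holds over every algebraically closed
field of characteristic $p$. So this set has only algebraic points, and it is
finite.

It remains to see that standard spaces have all possible slopes. Take
$a_1,a_2\in k$ linearly independent over $\F_p$. The forms $\omega_j$ with
residue $\epsilon_j$ at $\epsilon_1a_1+\epsilon_2a_2$ are a basis of a standard
space \cite[\S2.3]{P}. By the formula given there, their leading coefficients
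at $\infty$ are $a_2\Delta^{p-2}$ and $-a_1\Delta^{p-2}$, where
$\Delta=a_1^pa_2-a_1a_2^p$. The slope is $-a_1/a_2$, which is arbitrary in
$k-\F_p$.
\end{proof}

\subsection{Application to lifting}

We use the following result of Pagot \cite[Th\'eor\`eme 11 and the remark after
its proof]{P}. Let $\omega_i=(u_iz^{-m-1}+\cdots)\,\dd z$, $i=1,2$, be a basis
of a space $L_{m+1,2}$. Then, over a finite extension of the ring of Witt
vectors of $k$, there is a $(\Z/p\Z)^2$-cover of the projective line which is
branched at one lift of each pole and has good reduction. In a suitable
coordinate $v$, its special fibre is given by $y_i^p-y_i=u_iv^m$.

\begin{proof}[Proof of Theorem \ref{C}]
For $c\notin E_{(m+1)/3}$, Theorem \ref{A} provides a basis with $u_2/u_1=c$.
Apply the result just quoted, and rescale $v$ so that $u_1$ becomes $1$.
Completing the cover above $v=\infty$, with $s=1/v$, gives a lift of the
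required extension. Its branch points lift distinct poles, so they are
equidistant.
\end{proof}

\end{document}
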